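\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\theoremstyle{remark}
\newtheorem{Example}{Example}
\newtheorem*{Remark}{Remark}
\newtheorem*{Question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{The Gromov--Eberlein Rigidity Theorem for\\ Singular Spaces without Focal Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let an irreducible uniform lattice of higher rank act geometrically on a proper, geodesically complete space $X$. We prove that $X$ is the associated symmetric space, with an invariant Finsler metric, as soon as the squared distance from each point is strictly convex along geodesics. We show by an example that strict convexity of balls is not enough. We also prove a large-scale version of the theorem, which needs neither local compactness nor extendible geodesics.
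\end{abstract}

\section{Introduction}

Let $X^*$ be a symmetric space of noncompact type and of rank at least two, and let $\Gamma$ be an irreducible uniform lattice on $X^*$. Suppose that $\Gamma$ also acts geometrically (that is, isometrically, properly and cocompactly) on a second space $X$. The rigidity theorems for $\Gamma$ say that if $X$ is sufficiently convex, then it is $X^*$ again, up to the scale of each factor. Mostow \cite{M} proved this when $X$ is symmetric, and Eberlein \cite{E} and Gromov \cite{BGS} when $X$ is a Hadamard manifold.

The hypothesis on $X$ has since been weakened in two ways. The first is to give up smoothness. Davis, Okun and Zheng \cite[Theorem B]{DOZ} treated CAT(0) topological manifolds when $X^*$ is reducible, and Leeb \cite{Le} treated proper, geodesically complete CAT(0) spaces when $X^*$ is irreducible. The work of Monod \cite{Mo} and Caprace--Monod \cite{CM} removes the manifold assumption in the reducible case, and a recent preprint \cite{RR} proves rank rigidity for geometric actions on this class of spaces. Gelander, Karlsson and Margulis \cite{GKM} extended superrigidity for lattices in products to uniformly convex Busemann spaces. In all these results the distance between \emph{two geodesics} is convex. The second way is to keep $X$ Riemannian and to ask only that the distance from a \emph{point} be convex, in other words, that there be no focal points. Watkins \cite{W} proved rigidity in that setting.

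In this paper we make both concessions at once. We assume that $X$ is proper and geodesically complete, and that the squared distance from each point is strictly convex along geodesics. Some Finsler metrics on $X^*$ now qualify: by Planche \cite{P}, each Weyl-invariant norm on a maximal flat defines an invariant metric, and the strictly convex norms satisfy our assumption. Our main result, Theorem B, is that there are no other examples. It holds whether or not $X^*$ is reducible, and it contains the theorem of \cite{DOZ}.

Our hypothesis is the third in the chain
\[
\text{CAT(0)}\Rightarrow\text{Busemann}\Rightarrow\text{no focal points}\Rightarrow\text{strictly convex balls}.
\]
For Riemannian manifolds the last two conditions agree, so one would like to assume only the fourth. This is impossible: Theorem A gives a counterexample on every compact quotient manifold of $SL(3,\R)/SO(3)$. We do not know whether there are counterexamples with $X^*$ reducible.

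A few words about the proof are in order. The CAT(0) arguments begin with the Flat Torus and Flat Strip Theorems. Neither is available here, since displacement functions need not be convex. Instead we apply a degree argument to convex functions on asymptotic cones. It shows that the metric of $X$ differs by a bounded amount from an invariant Finsler metric (Theorem C). This step needs convexity only up to an additive error, and that condition is also necessary. We then use geodesic completeness to produce flats in $X$ and a vector-valued Busemann function. Differentiating this function along the boundary shows that, at each point, almost every Weyl chamber has a unique opposite. Finally we identify the function with its model, one factor at a time.

Several ideas are borrowed. The use of top-dimensional cycles in asymptotic cones comes from Kleiner and Leeb \cite{KL}; see also \cite{KLa}. The means of Section 3.1 are a coarse form of Takahashi's convex structures \cite{Ta} and of the straight geodesics of \cite{DL}. Theorem C is an analogue for lattices of a theorem of Abels and Margulis \cite{AM} on reductive groups. Lemma~\ref{tight} adapts the usual recurrence argument from the duality condition \cite{B}, and the differentiation which follows it is familiar from optimal transport \cite{GM}. Turning a geodesic symmetry into an automorphism of the Tits building is Gromov's idea \cite{BGS}. The use of dense projections for the rank one factors follows \cite{M,E,DOZ}.

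\section{Convex metrics}

\subsection{Spaces without focal points}

A \emph{geodesic} is a map $c$ from an interval to a metric space with $d(c(s),c(t))=\lambda|s-t|$ for some constant $\lambda$. It is a \emph{line} or a \emph{ray} if the interval is $\R$ or $[0,\infty)$. A geodesic space is \emph{geodesically complete} if every geodesic segment extends to a line. A function is \emph{convex} if it is convex along all geodesics.

A geodesic space has \emph{no focal points} if $t\mapsto d(z,c(t))^2$ is strictly convex for every point $z$ and every nonconstant geodesic $c$. It has \emph{strictly convex balls} if
\begin{equation}\label{ball}
d(z,m)<\max\{d(z,x),d(z,y)\}
\end{equation}
for all $z$, whenever $x\ne y$ and $m$ is interior to a geodesic from $x$ to $y$. If any two points are joined by \emph{some} geodesic satisfying \eqref{ball}, then geodesics are unique. Indeed, apply \eqref{ball} between corresponding points of two geodesics with the same ends: this gives a point closer to both ends, contrary to the triangle inequality.

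\begin{Example}
For complete, simply connected Riemannian manifolds our definition is the usual one, and it allows some positive curvature \cite{Gu}.
\end{Example}

\begin{Example}
In a \emph{Busemann space} the distance between any two geodesics is convex. Such a space has no focal points. It suffices to see that $d(z,\cdot)$ cannot take the same value at $x\neq y$ and at their midpoint $m$. If it did, the midpoints of $[z,x]$ and $[z,y]$ would both be the midpoint of $[z,m]$. Replacing $z$ by this point and repeating, we would get $x=y$.
\end{Example}

\begin{Lemma}\label{basic}
Let $X$ be a proper space without focal points. If $X$ is a topological manifold, then it is geodesically complete. If $X$ is geodesically complete, then each function $d(z,\cdot)$ is convex.
\end{Lemma}

\begin{proof}
Geodesics are unique, so they vary continuously with their ends. If $[z,x]$ could not be prolonged beyond $x$, then both $X$ and $X-x$ would contract to $z$, giving $H_*(X,X-x)=0$. This is impossible in a manifold. Prolonging repeatedly and taking limits gives a line.

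The Busemann function $b=\lim(d(\cdot,c(t))^2-t^2)/2t$ of a unit speed ray is convex. When segments extend, $d(z,\cdot)=\sup_b\,(b-b(z))$.
\end{proof}

\subsection{Invariant Finsler metrics}

Write $X^*=G/K$, where $G$ is the identity component of the isometry group and $K$ fixes the point $o$. Let $P=MAU$ be a minimal parabolic subgroup, with $A=\exp\fa$, and let $\bar U$ be opposite to $U$. Let $\fa^+$ be the closed positive chamber and $W$ the Weyl group, whose elements we represent in $K$. Let $w_0$ be the longest element and $\iota=-w_0$. The \emph{flats} of $X^*$ are the sets $gAo$, and $G/P$ is the set of chambers at infinity.

Define $\vec d(y,y')\in\fa^+$ and $B(y,g)\in\fa$ by
\[
\vec d(go,ge^ao)=a\quad(a\in\fa^+),\qquad y\in gUe^{B(y,g)}o .
\]
We use the following standard facts (cf.\ \cite{KaL}). For a dominant linear form $p$ on $\fa$, the function $-p(B(\cdot,g))$ is a nonnegative multiple of a Busemann function, hence convex, and
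\begin{equation}\label{kostant}
p(\vec d(y,y'))=\max_g\,p\big(B(y',g)-B(y,g)\big).
\end{equation}
For regular $a\in\fa^+$,
\begin{equation}\label{limit}
\vec d(y,ge^{ta}o)-ta\to-B(y,g)\qquad(t\to\infty).
\end{equation}
Given a $W$-invariant norm $N$ on $\fa$, put $d_N=N\circ\vec d$.

\begin{Lemma}\label{finsler}
The function $d_N$ is a metric, and $d_N(z,\cdot)$ is convex along Riemannian geodesics. If $N$ is strictly convex, then $(X^*,d_N)$ is geodesically complete and has no focal points.
\end{Lemma}

\begin{proof}
On $\fa^+$, the norm $N$ is the maximum of the dominant forms $p\le N$. So the first sentence follows from \eqref{kostant}. Let $N$ be strictly convex, and let $a,a',b$ be the values of $\vec d(\cdot,z)$ at $y$, $y'$ and their Riemannian midpoint. By \eqref{kostant}, $p(b)\le p(a+a')/2$ for all dominant $p$. Thus $b$ lies in the convex hull of $W(a+a')/2$. If $N(a)=N(a')=N(b)$, it follows that $a=a'=b$. The three Riemannian distances are then equal, so $y=y'$. Hence $d_N(z,\cdot)^2$ is strictly convex along Riemannian geodesics, and by Section 2.1 there are no others.
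\end{proof}

\subsection{An example and a question}

\begin{TA}
Let $X^*$ have root system $A_2$, for instance $X^*=SL(3,\R)/SO(3)$, and let $\Gamma\subset G$ be a torsion-free uniform lattice. There is a $\Gamma$-invariant, geodesically complete metric on $X^*$, bi-Lipschitz to the symmetric one, which has strictly convex balls but is not equivariantly isometric to any $d_N$.
\end{TA}

\begin{proof}
Identify $\fa$ and its dual with the Euclidean plane, with walls at the multiples of $\pi/3$, and put $e_\theta=(\cos\theta,\sin\theta)$. The group $\pm W$ has the fundamental sector $0\le\theta\le\pi/6$. For small $\kappa>0$, let $\Sigma_0$ be the union of the twelve images of the arc
\[
p(\theta)=e_{\pi/12}+\kappa e_\theta,\qquad0\le\theta\le\pi/6 .
\]
Joining consecutive arcs by segments gives a convex $C^1$ curve $\Sigma$, which bounds the $\kappa$-neighborhood of a regular dodecagon.

\emph{Step 1.} We construct a $W$-invariant function $\Lambda$ on the plane, smooth away from $0$, with $\Lambda(tp)=t\Lambda(p)$ for all real $t$ and
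\begin{equation}\label{ode}
\tfrac{d}{d\theta}\Lambda(p(\theta))=\Lambda(p'(\theta)).
\end{equation}
It will vanish at the ends of the arcs and near the directions $k\pi/6$, but not on all of $\Sigma_0$.

Such a function is determined by $\lambda(\theta)=\Lambda(e_\theta)$ on $[0,\pi/6]$. Reflection in the wall at $\pi/3$ gives $\Lambda(p'(\theta))=\kappa\lambda(\pi/6-\theta)$. The map $\arg p$ is a diffeomorphism onto a short interval $J$ about $\pi/12$. So we must solve
\[
\lambda(\arg p(\theta))=\frac{\kappa}{|p(\theta)|}\int_0^\theta\lambda(\pi/6-s)\,ds .
\]
Consider the continuous functions $\lambda$ of integral zero supported in $I=[\pi/24,\pi/8]$. Let $S\lambda$ be the function on $J$ defined by the right side. It vanishes near the ends of $J$, and we extend it by zero. Fix smooth functions $\lambda_0\ne0$ and $\lambda_1$, compactly supported in $I-\{\pi/12\}$, with integrals $0$ and $1$. For small $\kappa$ their supports miss $J$, and
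\[
\lambda\mapsto\lambda_0+S\lambda-\Big(\int S\lambda\Big)\lambda_1
\]
is a contraction in the supremum norm. Its fixed point solves the equation, and it is smooth because $S$ gains a derivative. It is not zero, so by the equation it is not zero on $J$.

\emph{Step 2.} Let $h$ be a nonconstant smooth $\Gamma$-invariant function on $X^*$ whose first two derivatives are bounded by a small $\epsilon$. Put
\[
d(x,y)=\max_{p\in\Sigma_0}\big[p(\vec d(x,y))+\Lambda(p)(h(y)-h(x))\big].
\]
By \eqref{kostant}, this is the maximum of $\phi(y)-\phi(x)$ over the functions
\begin{equation}\label{calib}
\phi=b+\Lambda(p)h,
\end{equation}
where $p\in\Sigma_0$ and $b$ is a positive multiple of a Busemann function whose gradient is conjugate to $p$. Since $\Lambda$ is odd, $d$ is symmetric. So it is a metric, bi-Lipschitz to the Riemannian one.

Let $x\ne y$ lie in a flat $F\cong\fa$. For $n=e_{\theta+\pi/2}$ put $\ell_\theta=\langle n,\cdot\rangle+\Lambda(n)h$ on $F$. Move $p$ counterclockwise around $\Sigma$, replacing $\Lambda(p)$ by $0$ on the segments. By \eqref{ode}, where the outer normal is $e_\theta$, the derivative of $p(y-x)+\Lambda(p)(h(y)-h(x))$ with respect to arclength is $\ell_\theta(y)-\ell_\theta(x)$. For small $\epsilon$ this has exactly two zeros $\theta$, near the directions of $\pm(y-x)$. Thus $p$ realizes $d(x,y)$ exactly when $y$ follows $x$ on a level curve of $\ell_\theta$, oriented by $e_\theta$. Hence these level curves are lines of $d$, up to parametrization, and any two points lie on one of them.

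\emph{Step 3.} We prove \eqref{ball} along the level curves. Put $e=e_\theta$ and parametrize such a curve as $x(t)=x_0+te-\Lambda(n)H(t)n$, where $H=h\circ x$. Then $H'$ and $H''$ are $O(\epsilon)$. For $\phi$ as in \eqref{calib}, let $\chi=\phi\circ x$ and $Z=\nabla b$. We have
\[
\chi'=\langle Z,e\rangle+H'\Delta,\qquad \chi''=\Hess b(x',x')+H''\Delta,
\]
where $\Delta=\Lambda(p)-\Lambda(\langle Z,n\rangle n)$. The Hessian of $b$ is the nonnegative square root of $(\operatorname{ad}Z)^2$. So $\Hess b(v,v)$ is at least a positive constant times $|[Z,v]|^2$.

Suppose first that $e$ is within $\pi/24$ of a wall. No element of $\Sigma_0$ is orthogonal to $e$, so $[Z,e]$ and $\langle Z,e\rangle$ cannot both vanish. By compactness, $\chi''+|\chi'|>0$ for small $\epsilon$.

Otherwise $x'$ is uniformly regular. Let $\nu$ be the length of the component of $Z$ normal to $F$; then $\Hess b(x',x')\ge c\nu^2$ with $c>0$ uniform. The regular orbit $\Ad(K)p$ meets $\fa$ only in $Wp$, and there its tangent space is $\fa^\perp$. So the component of $Z$ along $F$ is within $O(\nu^2)$ of $Wp$. As $\Lambda$ is Lipschitz and $W$-invariant, $\Delta=O(\nu^2+|\langle Z,e\rangle|)$. For small $\epsilon$ this gives $\Delta=O(\nu^2+|\chi'|)$, and then $\chi''+|\chi'|\ge c\nu^2/2$.

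In both cases $\chi'$ stays positive once it is positive. So the sublevel sets of $\chi$, and hence those of $d(z,x(t))$, are intervals. If \eqref{ball} failed, $d(z,\cdot)$ would therefore be constant on an arc of the curve. Let $m$ be interior to this arc. Choose $\phi$ with $\phi(m)-\phi(z)=d(z,m)$ and with $Z$ tangent to a flat through $z$ and $m$. Then $\chi$ has a local maximum at $m$. We must be in the second case, with $\nu=\Delta=\langle Z,e\rangle=0$. Since $Z$ is regular, $z\in F$. On $F$, the function $\phi$ is a multiple of $\ell_\theta$ plus a constant, so it is constant on the arc. Thus the same element of $\Sigma_0$ realizes the distance from $z$ to every point of the arc. By Step 2 these points lie on one ray from $z$, at the same distance from $z$, which is absurd.

\emph{Step 4.} An equivariant isometry onto $(X^*,d_N)$ would move points a bounded distance. Since geodesics are unique, it would take our lines to Riemannian geodesics. A geodesic parallel to a regular geodesic of $F$ lies in $F$. So the isometry would preserve every flat, and would be the identity. Comparing distant points gives $N=\max_{\Sigma_0}p$. Choose $p\in\Sigma_0$ with $\Lambda(p)\neq0$, and $a\neq 0$ with $p(a)=N(a)$. Then $d=d_N$ forces $\Lambda(p)\,dh\le0$ on all tangent vectors conjugate to $a$. At each point these vectors span the tangent space and average to zero. So $dh=0$, a contradiction.
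\end{proof}

The construction uses rank two and the existence of an odd $W$-invariant function. We leave the following open.

\begin{Question}
Do strictly convex balls suffice in Theorem B below when the root system is not $A_2$?
\end{Question}

\section{The Rigidity Theorem without focal points}

The following assumptions are in force for the rest of the paper.

\emph{The symmetric space $X^*=G/K$ is of noncompact type and has rank $r\ge2$. The group $\Gamma\subset G$ is a torsion-free uniform lattice whose projection to each rank one simple factor of $G$ is dense.}

The last condition holds for every irreducible lattice \cite[Chapter V]{R}.

\begin{TB}
Let $X$ be a proper, geodesically complete space without focal points on which $\Gamma$ acts geometrically. Then $X$ is equivariantly isometric to $(X^*,d_N)$ for a strictly convex $W$-invariant norm $N$.
\end{TB}

By Lemma~\ref{finsler}, every such norm occurs. By Lemma~\ref{basic}, geodesic completeness is automatic if $X$ is a topological manifold. If $X$ is CAT(0) or Riemannian, then $N$ must be Euclidean, so $d_N$ is the symmetric metric rescaled on each factor.

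\subsection{Convex functions on asymptotic cones}

In this subsection and the next, $X$ is any metric space with an isometric $\Gamma$-action and an equivariant quasi-isometry $f\colon X^*\to X$. For $t\in[0,1]$, call $m$ a \emph{$(t,\delta)$-mean} of $x$ and $x'$ if
\[
d(z,m)\le(1-t)d(z,x)+t\,d(z,x')+\delta\qquad\text{for all }z\in X.
\]
We assume that $X$ is \emph{roughly convex}: for some $\delta$, such means always exist. Fix any such $\delta$. The symbol $O(1)$ denotes a bound depending only on $X$, $X^*$, $f$ and $\delta$; in particular it is the same for all flats.

Let $\cH$ be the pointwise closure of the convex hull of the functions $d(z,\cdot)+\text{const}$. Its elements are $1$-Lipschitz and satisfy the above inequality, and $\cH/\R$ is compact. A \emph{test function} is a function $\lambda\phi$ with $\phi\in\cH$ and $0\le\lambda=O(1)$.

Let $X_\omega$ be an asymptotic cone of $X$, with arbitrary base points. The map $f$ identifies it, in a bi-Lipschitz way, with an asymptotic cone of $X^*$. This is a Euclidean building of dimension $r$, in which the limits of flats are apartments \cite[Theorem 5.2.1]{KL}. A \emph{limit function} is a finite rescaled ultralimit of test functions. The functions $d(z,\cdot)$ on $X_\omega$ are examples. By iterating limits of means, we find for every finite subset of $X_\omega$ a \emph{center}: a point at which each limit function is at most its average over the subset.

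\begin{Lemma}\label{extend}
Let $F\subset X_\omega$ be an apartment, $y\in F$, $x\in X_\omega$ and $R>0$. There are $z\in F$ with $|z-y|=R$ and $t\in[0,1]$ such that
\[
\phi(y)\le(1-t)\phi(x)+t\phi(z)
\]
for every limit function $\phi$. Moreover, $d(x,y)=t\,d(x,z)$.
\end{Lemma}

\begin{proof}
Let $S\subset F$ be the Euclidean sphere of radius $R$ about $y$. It is not null-homotopic in $X_\omega-y$. Indeed, the space of directions of the building at $y$ is a spherical building, and $S$ projects homeomorphically onto an apartment of it, which is a retract.

Triangulate $S$ finely, and let $D$ be the simplicial cone over $S$. Define $\sigma$ on the vertices of $D$ as the inclusion on $S$, with the apex going to $x$. Extend $\sigma$ to the vertices of the successive barycentric subdivisions, sending the barycenter $b_\tau$ of a simplex $\tau$ to a center of the images of its vertices. If $\tau\subset\tau'$, then $d(\sigma b_\tau,\sigma b_{\tau'})$ is at most the average of $d(\sigma v,\sigma v')$ over the vertices $v\in\tau$, $v'\in\tau'$. So each subdivision multiplies the mesh of the image by at most $r/(r+1)$. Also, the piecewise affine interpolation of $\phi\circ\sigma$ does not increase under subdivision. Applied to distance functions, this shows that $\sigma$ is uniformly continuous. It therefore extends to $D$, and $\phi\circ\sigma$ is bounded by its interpolation on the original triangulation.

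If the triangulation is fine, $\sigma|S$ is close to the inclusion, and so is homotopic to it in $X_\omega-y$. Hence $y\in\sigma(D)$. Letting the mesh tend to zero gives $z$ and $t$. For the last assertion, take $\phi=d(x,\cdot)$ and $\phi=d(z,\cdot)$.
\end{proof}

Given functions $\phi_{\pm1},\dots,\phi_{\pm r}$, we write
\[
\Phi=(\phi_1,\dots,\phi_r),\qquad\psi_j=\phi_j+\phi_{-j},\qquad\psi=\psi_1+\dots+\psi_r .
\]

\begin{Lemma}\label{cone}
Let the $\phi_{\pm j}$ be limit functions and let $F$ be an apartment. Suppose that each $\psi_j$ is bounded on $F$ and that $\Phi|F$ is a quasi-isometric embedding.
\begin{enumerate}
\item If $y\in F$ and $\phi_{\pm j}(x)\le\phi_{\pm j}(y)$ for all indices, then $x=y$.
\item The map $\Phi\colon F\to\R^r$ is bijective, and $F$ is the minimum set of $\psi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $R\to\infty$ in Lemma~\ref{extend}. Then $t\to0$, so $\psi_j(y)\le\psi_j(x)$ for all $y\in F$ and $x\in X_\omega$. Thus $\psi_j$ is constant on $F$, where it is minimal. In (1), if $x\ne y$, then $t>0$, so $\phi_{\pm j}(z)\ge\phi_{\pm j}(y)$ for all indices. This gives $\Phi(z)=\Phi(y)$, which is impossible for large $R$.

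In particular $\Phi|F$ is injective. Being also continuous and proper, it is onto by invariance of domain. If $x$ minimizes $\psi$, it minimizes each $\psi_j$. Choose $y\in F$ with $\Phi(y)=\Phi(x)$; then $x=y$ by (1).
\end{proof}

\subsection{The image flats}

\begin{Prop}\label{image}
For every flat $F\subset X^*$ there are a norm on $\R^r$ and a map $h\colon F\to\R^r$, with $O(1)$-dense image, such that for all $y,y'\in F$:
\begin{enumerate}
\item $d(fy,fy')=\|hy-hy'\|+O(1)$;
\item every $(t,\delta)$-mean of $fy$ and $fy'$ is within $O(1)$ of a point $fy''$, where $y''\in F$ and $hy''=(1-t)hy+t\,hy'+O(1)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Suppose first that $F=\R^r$ is \emph{periodic}, meaning that a subgroup $L\subset\Gamma$ acts on it as a lattice of translations. The stable length $\|\gamma\|=\lim d(x,\gamma^nx)/n$ extends from $L$ to a norm on $\R^r$, uniformly equivalent to the Euclidean one.

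Consider the linear forms $p$ for which some $\phi\in\cH$ satisfies $\phi\circ\gamma=\phi+p(\gamma)$ for all $\gamma\in L$. They form a compact convex set $Q$. For a given $\gamma$, any limit modulo constants of the averages $\frac1n\sum_{k=1}^nd(\cdot,\gamma^{-k}x)$ satisfies $\phi\circ\gamma=\phi+\|\gamma\|$. Apply the Markov--Kakutani theorem to the action of $L$ on the solutions of this equation in $\cH/\R$. We get $p\in Q$ with $p(\gamma)=\|\gamma\|$. Since $\gamma$ was arbitrary, $Q$ contains the dual unit ball. Hence there are test functions with
\[
\phi_{\pm j}(\gamma x)=\phi_{\pm j}(x)\pm\gamma_j\qquad(\gamma\in L).
\]
The maps $\Phi\circ f-\mathrm{id}$ and $\psi_j\circ f$ are bounded on $F$, though so far not uniformly in $F$.

Each sublevel set of $\psi$ lies at finite distance from $f(F)$. Otherwise, rescale by the distance from $f(F)$ of a sequence of its points; the limit contradicts Lemma~\ref{cone}(2). So $\psi$ is bounded below. Choose $x_0$ with $\psi(x_0)\le\inf\psi+1$, and add constants so that all the $\phi_{\pm j}$ vanish at $x_0$. Now $\psi\ge-1$.

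Given $x\in X$ and $a\in\R^r$, choose $\gamma\in L$ and $t\in[0,1]$ with $\|t\gamma-a\|\le1$. Replacing them by $n\gamma$ and $t/n$, we may assume $t\,d(x,\gamma x)\le\|a\|+2$. A $(t,\delta)$-mean $x'$ of $x$ and $\gamma x$ then satisfies
\[
d(x,x')\le\|a\|+O(1),\qquad\phi_{\pm j}(x')\le\phi_{\pm j}(x)\pm a_j+O(1).
\]
Apply this twice, starting at $x_0$. For a suitable $s=O(1)$, the sets
\[
Z_a=\{x:\phi_{\pm j}(x)\le\pm a_j+s\text{ for all indices}\}
\]
are nonempty and satisfy $\operatorname{dist}(Z_a,Z_b)\le\|a-b\|+O(1)$. As $\psi\ge-1$, we have $\Phi=a+O(1)$ and $\psi_j=O(1)$ on $Z_a$.

Let $Z=\bigcup Z_a$, and let $D$ be the larger of $\sup_a\operatorname{diam}Z_a$ and the Hausdorff distance between $Z$ and $f(F)$. It is finite, because $Z$ lies in a sublevel set of $\psi$ and $\Phi\circ f-\mathrm{id}$ is bounded. For $x,x'\in Z$,
\begin{equation}\label{upper}
d(x,x')\le\|\Phi x-\Phi x'\|+2D+O(1).
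\end{equation}

We claim that $D=O(1)$. If not, take periodic flats with $D\to\infty$. Rescale by $D$ about points of $Z$ near which the supremum defining $D$ is at least half attained, subtracting opposite constants from $\phi_j$ and $\phi_{-j}$. The limits $Z_\omega$ and $F_\omega$ are at Hausdorff distance at most $1$. So Lemma~\ref{cone} applies to $F_\omega$, by \eqref{upper}. In the limit $\psi\ge0$, with equality on $Z_\omega$. Hence $Z_\omega\subset F_\omega$. Also $\Phi(Z_\omega)=\R^r$, and $\Phi$ is injective on $F_\omega$. Thus $Z_\omega=F_\omega$, and the sets $Z_a$ shrink to points. This contradicts the choice of base points and proves the claim.

Put $h=\Phi\circ f$. Its image is $O(1)$-dense, $\psi_j\circ f=O(1)$ on $F$, and the upper bound in (1) holds. For the lower bound, choose $\gamma\in L$ and $t\in[0,1]$ with $t\gamma=hy'-hy+O(1)$. Then
\[
\|\gamma\|\le d(fy,\gamma fy)\le d(fy,fy')+(1-t)\|\gamma\|+O(1).
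\]
For (2), choose $y''$ as indicated. A mean $m$ satisfies $\phi_{\pm j}(m)\le\phi_{\pm j}(fy'')+O(1)$. If $d(m,fy'')$ were not uniformly bounded, rescaling by it would contradict Lemma~\ref{cone}(1).

Periodic flats are dense \cite[Lemma 8.3]{M}. For a general $F$, choose $g_n\to1$ with $g_nF$ periodic. Take ultralimits of the norms and of the maps $h_n\circ g_n$, normalized to vanish at one point. Since $d(fg_ny,fy)=O(1)$ for large $n$, both conclusions pass to the limit; for (2) we use the periodic case with a larger $\delta$.
\end{proof}

\begin{Prop}\label{affine}
The map $h$ is within $O(1)$ of an affine map.
\end{Prop}

\begin{proof}
Let $\ell\subset F$ be a maximally singular line. It is the intersection of finitely many flats, and a point within $O(1)$ of all of these is within $O(1)$ of $\ell$. Apply Proposition~\ref{image}(2) to each of them. It follows that every segment with ends in $h(\ell)$ stays within $O(1)$ of $h(\ell)$. Since $h|\ell$ is a uniform quasi-geodesic, such a segment also passes within $O(1)$ of all the intermediate points of $h(\ell)$. Taking a limit, $h(\ell)$ is within Hausdorff distance $O(1)$ of an affine line. Parallel lines $\ell$ give parallel lines.

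Use the simple roots $\alpha_i$ as coordinates $y_i$ on $F$. The coordinate vectors $v_i$ are maximally singular; let $e_i$ be unit vectors along the corresponding lines of $\R^r$. Since $h$ is a uniform quasi-isometry, every unit vector is a combination of the $e_i$ with coefficients $O(1)$. In this basis,
\begin{equation}\label{split}
h(y)=(h_1(y_1),\dots,h_r(y_r))+O(1),
\end{equation}
where the $h_i$ are uniform quasi-isometries of $\R$. It suffices to show that $h_i(s+t)-h_i(s)$ is independent of $s$ up to $O(1)$. For then $\lim h_i(nt)/n$ is linear in $t$ and within $O(1)$ of $h_i(t)-h_i(0)$.

Suppose that $\alpha_i$ has a neighbor $\alpha_j$ in the Dynkin diagram. Let $-v$ be the reflection of $v_i$ in $\ker\alpha_i$. Then $v$ is maximally singular, $\alpha_i(v)=1$ and $\alpha_j(v)\ne0$. All the vectors $h(y+tv)-h(y)$ lie within $O(1)$ of one line through $0$. Hence, for a constant $c=O(1)$,
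\[
h_i(y_i+t)-h_i(y_i)=c\,\big(h_j(y_j+t\alpha_j(v))-h_j(y_j)\big)+O(1).
\]
The right side does not involve $y_i$.

Otherwise $\alpha_i$ belongs to a rank one factor, say $X^*=X_1^*\times X_2^*$ with $X_1^*=G_1/K_1$ of rank one. Any four points $(y,z)$, $(y',z)$, $(y,z')$, $(y',z')$ lie in a flat. So by \eqref{split}, $d(f(y,z),f(y',z))$ is independent of $z$ up to $O(1)$. It therefore changes by $O(1)$ when $y$ and $y'$ are moved by the projection of an element of $\Gamma$. By density, the same holds for every element of $G_1$. Using translations along a geodesic, we see that $|h_i(s+t)-h_i(s)|$ is independent of $s$ up to $O(1)$. For $|t|$ beyond a uniform bound, the sign is independent of $s$ as well.
\end{proof}

We can now state the large-scale form of the Rigidity Theorem.

\begin{TC}
Let $\Gamma$ act isometrically on a metric space $X$, and let $f\colon X^*\to X$ be an equivariant quasi-isometry. Then $X$ is roughly convex if and only if
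\[
d(fy,fy')=d_N(y,y')+O(1)
\]
for some $W$-invariant norm $N$. In that case, for every Riemannian geodesic $c$, each $(t,\delta)$-mean of $fc(0)$ and $fc(1)$ is within $O(1)$ of $fc(t)$.
\end{TC}

\begin{proof}
Let $X$ be roughly convex. The two propositions give the last assertion, and on each flat a norm $N_F$ with $d(fy,fy')=N_F(y'-y)+O(1)$. For a unit speed ray $c$, the limit of $d(fc(0),fc(t))/t$ depends only on $c(\infty)$. It takes the same value at the two ends of a line. Two boundary points in one $G$-orbit have a common opposite, so this limit is $G$-invariant. Thus all the $N_F$ come from one $W$-invariant norm. The converse follows from Lemma~\ref{finsler}.
\end{proof}

\subsection{Flats in $X$}

From now on $X$ is as in Theorem B. The group $\Gamma$ acts freely on both spaces, so there are equivariant quasi-isometries $f\colon X^*\to X$ and $q\colon X\to X^*$, coarsely inverse to each other. By Lemma~\ref{basic}, Theorem C applies. It shows that $q$ carries each geodesic segment to within $O(1)$ of a Riemannian one with the same parameter.

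Taking limits, for each ray or line $c$ there are $g\in G$ and $a\in\fa^+$ such that $qc(t)$ is within $O(1)$ of $ge^{ta}o$. We say that $c$ has \emph{type} $a$ and \emph{velocity} $(gP,a)$, and we regard the ends of $ge^{ta}o$ as the ends of $c$. Here $gP$ may be any chamber containing the forward end. The speed of $c$ is $N(a)$, and its type and ends vary continuously with $c$. By properness, rays of every velocity issue from every point, and every ray extends to a line.

Let $\Pi_0$ be the set of differentials $dN(a)$ at those regular $a\in\fa^+$ where $N$ is differentiable. These forms are dominant, $\Pi_0$ is $\iota$-invariant, and $N=\sup_{\Pi_0}p$ on $\fa^+$. For $p=dN(a)$, an ultralimit of $d(x,f(ge^{ta}o))-tN(a)$ is convex in $x$. By \eqref{limit}, it equals $-p(B(qx,g))+O(1)$. So, for $p$ in the convex cone $\Pi$ spanned by $\Pi_0$, we may define
\[
\phi_p(\cdot,g)=\text{the largest convex function}\le-p(B(q(\cdot),g)).
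\]
Constants may now depend on $p$. For $\gamma\in\Gamma$ and $me^au\in P$,
\begin{equation}\label{equiv}
\begin{gathered}
\phi_p(x,g)=-p(B(qx,g))+O(1),\qquad\phi_p(\gamma x,\gamma g)=\phi_p(x,g),\\
\phi_p(x,gme^au)=\phi_p(x,g)+p(a).
\end{gathered}
\end{equation}

\begin{Lemma}\label{slope}
If a line $c$ has velocity $(\xi,a)$, then $\phi_p(c(0),g)-\phi_p(c(1),g)\le p(a)$, with equality when $gP=\xi$. The function $\phi_p$ is uniformly Lipschitz in $x$ and upper semicontinuous in $(x,g)$.
\end{Lemma}

\begin{proof}
By convexity, the slope of $\phi_p(c(\cdot),g)$ on $[0,1]$ lies between its asymptotic slopes. By \eqref{equiv} and \eqref{kostant}, these are at least $-p(a)$, and the forward one equals $-p(a)$ when $gP=\xi$. Any two points lie on a line, so the Lipschitz bound follows. If $g_n\to g$, any limit of the $\phi_p(\cdot,g_n)$ is convex and at most $-p(B(q(\cdot),g))$. Hence it is at most $\phi_p(\cdot,g)$.
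\end{proof}

\begin{Lemma}\label{rays}
There is only one ray from a given point with a given velocity. The set $\Pi_0$ spans the dual of $\fa$.
\end{Lemma}

\begin{proof}
Fix $x$ and $\xi=gP$. For $a\in\fa^+$ consider the convex set
\[
Q_a=\{y:\phi_p(x,g)-\phi_p(y,g)\ge p(a)\text{ for all }p\in\Pi_0\}.
\]
By Lemma~\ref{slope}, its points are at distance at least $N(a)$ from $x$. A ray $c$ from $x$ with velocity $(\xi,a)$ has $c(1)\in Q_a$, at distance exactly $N(a)$. By \eqref{ball}, the nearest point of $Q_a$ is unique. This proves the first assertion; we denote this point by $T_{\xi,a}x$.

If $\Pi_0$ did not span, there would be $a\ne a'$ in $\fa^+$ with $Q_{ta}=Q_{ta'}$ for all $t>0$. One ray would then have two types.
\end{proof}

By uniqueness, $T_{\xi,a}x$ is continuous in all its variables. Let $\vec d(x,y)$ be the type of a line with $c(0)=x$ and $c(1)=y$. It is well defined, since
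\[
p(\vec d(x,y))=\max_g\big(\phi_p(x,g)-\phi_p(y,g)\big)\qquad(p\in\Pi).
\]
This expression is convex in $x$. As $\vec d(y,x)=\iota\vec d(x,y)$, it is also convex in $y$.

A \emph{flat of $X$ with frame $g$} is a map $\sigma\colon\fa\to X$ which takes affinely parametrized lines to lines, and for which $q\sigma(a)$ stays at bounded distance from $ge^ao$. It is an isometric embedding of $(\fa,N)$.

\begin{Prop}\label{flats}
We have $T_{\xi,a}T_{\xi,b}=T_{\xi,a+b}$. If the chamber $\xi$ contains the forward end of a line $c$, then $c$ lies in a flat of $X$ whose frame $g$ satisfies $gP=\xi$.
\end{Prop}

\begin{proof}
Write $\xi=gP$. By the proof of Lemma~\ref{rays}, the set $V=\{T_{\xi,a}x:a\in\fa^+\}$ is the common zero set of the nonnegative functions
\[
y\mapsto p(\vec d(x,y))+\phi_p(y,g)-\phi_p(x,g)\qquad(p\in\Pi_0).
\]
Each term is convex. So $V$ is convex, and each term is affine on $V$. Since $\Pi_0$ spans, the bijection $\vec d(x,\cdot)\colon V\to\fa^+$ takes geodesics to affine segments. Its inverse therefore takes affine segments to geodesics. In particular $t\mapsto T_{\xi,b+ta}x$ is a ray of velocity $(\xi,a)$, which gives the formula.

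Let $c$ have type $b$ and fix a regular $a_0\in\fa^+$. Extending a ray backwards, find $x_n$ with $T_{\xi,na_0}x_n=c(-n)$. The maps $\sigma_n(a)=T_{\xi,a+nb+na_0}x_n$ are defined on sets which exhaust $\fa$. They are uniformly Lipschitz and satisfy $\sigma_n(tb)=c(t)$ for $t\ge-n$. Moreover $q\sigma_n(a)$ is within $O(1)$ of $g_ne^ao$, for a bounded sequence $g_n$ with $g_nP=\xi$. A subsequence converges to the required flat.
\end{proof}

Let $\cG_x\subset G$ be the set of frames of flats through $x$. It is invariant under right multiplication by $MA$ and by $W$. Each chamber is $gP$ for some $g\in\cG_x$ with $go$ within $O(1)$ of $qx$.

\subsection{A vector-valued Busemann function}

Fix $p\in\Pi$ and put $\Psi(x,g)=\phi_p(x,g)+\phi_{\iota p}(x,gw_0)$. It is invariant under right multiplication of $g$ by $MA$. The corresponding function on $X^*$ is nonnegative and vanishes on $gAo$. So $\mu=\inf_{x,g}\Psi(x,g)$ is finite, by \eqref{equiv}.

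\begin{Lemma}\label{tight}
If $g\in\cG_x$, then $\Psi(x,g_n)\to\mu$ for some sequence $g_n\to g$.
\end{Lemma}

\begin{proof}
Let $c$ be a line of regular type $a$, following $ge^{ta}o$. The coset $gMA$ is determined by $c$ and depends continuously on it. The function $\Psi(c(\cdot),g)$ is convex and bounded, so it is a constant $\Theta(c)$. The function $\Theta$ is upper semicontinuous, and it is invariant under $\Gamma$ and under shifts of the parameter. It suffices to approximate $c$ by lines with $\Theta<\mu+\epsilon$, for each $\epsilon>0$.

Choose $x_0$ and $g_0$ with $\Psi(x_0,g_0)<\mu+\epsilon$. On the two rays from $x_0$ which follow $g_0e^{\pm ta}o$, the function $\Psi(\cdot,g_0)$ is bounded, hence nonincreasing. The segments joining the time $t$ points of these rays subconverge to a line $c_0$ following $g_0e^{ta}o$. By convexity, $\Theta(c_0)<\mu+\epsilon$.

Since $a$ is regular, the flow $e^{ta}$ is mixing on $\Gamma\backslash G$ \cite{HM}. So there are $k_n\to g$ in $G$, $t_n\to\infty$ and $\gamma_n\in\Gamma$ with $\gamma_n^{-1}k_ne^{t_na}\to g_0$. Fix $s>0$, and choose lines $c_n$ with
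\[
c_n(-s)=c(-s),\qquad c_n(t_n+s)=\gamma_nc_0(s).
\]
Between these times, $qc_n(t)$ follows $k_ne^{ta}o$ at a distance bounded independently of $n$. By the uniqueness of rays, $c_n\to c$ on $[-s,\infty)$, and $\gamma_n^{-1}c_n(\cdot+t_n)\to c_0$ on $(-\infty,s]$. Now let $s\to\infty$ and pass to a diagonal sequence. Then $c_n\to c$ and $\limsup\Theta(c_n)\le\Theta(c_0)$.
\end{proof}

Let $\operatorname{pr}\colon\mathfrak g\to\fa$ be the projection which is orthogonal for the Killing form. Fix a basis of the dual of $\fa$ in the interior of $\Pi$. Its elements are regular and dominant.

\begin{Prop}\label{beta}
There is a function $\beta\colon X\times G\to\fa$, locally Lipschitz in $g$, with the following properties.
\begin{enumerate}
\item $\beta(x,g)=B(qx,g)+O(1)$, $\ \beta(\gamma x,\gamma g)=\beta(x,g)$, and $\beta(x,gme^au)=\beta(x,g)-a$.
\item $\beta(T_{gP,a}x,g)=\beta(x,g)+a$, and $p(\beta(y,g)-\beta(x,g))\le p(\vec d(x,y))$ for each $p$ in the basis.
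\item If $\beta(x,\cdot)$ is differentiable at $g\in\cG_x$, then for all $Z\in\mathfrak g$,
\begin{equation}\label{deriv}
\tfrac{d}{dt}\big|_{t=0}\,\beta(x,e^{tZ}g)=-\operatorname{pr}\big(\Ad(g^{-1})Z\big).
\end{equation}
\end{enumerate}
\end{Prop}

\begin{proof}
For $p$ in the basis, put $v_p(x,g)=\liminf_{g'\to g}\phi_p(x,g')$, and define $\beta$ by $p(\beta)=-v_p$. Then (1) and (2) follow from \eqref{equiv}, Lemma~\ref{slope} and the continuity of $T$.

Let $g\in\cG_x$ and take $g_n$ from Lemma~\ref{tight}. Let $\bar u\in\bar U$ and $g_n'\to g\bar u$. Since $\bar UP$ is open, we can write $g_n'=g_n\bar u_nm_ne^{a_n}u_n$ with $a_n\to0$. The second term of $\Psi(x,g_n)$ is unchanged when $g_n$ is replaced by $g_n\bar u_n$. Therefore
\[
\phi_p(x,g_n')-\phi_p(x,g_n)=\Psi(x,g_n\bar u_n)-\Psi(x,g_n)+p(a_n),
\]
and the lower limit of the right side is nonnegative. We conclude that
\[
v_p(x,g\bar ume^au)\ge v_p(x,g)+p(a).
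\]
The right side is a smooth function on the open set $g\bar UP$, and equality holds on $gP$. Every chamber is $gP$ for some $g$ in a fixed bounded subset of $\cG_x$. Thus $v_p(x,\cdot)$ is touched from below at every point by a smooth function, with locally uniform $C^1$ bounds. So it is locally Lipschitz. Where it is differentiable, it has the same derivative as the touching function, and this is \eqref{deriv}.
\end{proof}

The left side of \eqref{deriv} depends only on $gP$. The right side determines $gMA$, because $MA$ is the centralizer of $\fa$. By Rademacher's theorem we obtain, for each $x$:
\begin{equation}\label{ae}
\text{for almost every chamber $gP$, the set $\cG_x\cap gP$ is one coset of $MA$.}
\end{equation}
Note also that $B(y,\cdot)$ satisfies \eqref{deriv} at $g$ whenever $y\in gAo$.

\subsection{Proof of the Rigidity Theorem}

Write $X^*=X_1^*\times X_2^*$, where $X_1^*$ is any one irreducible factor and $X_2^*$ may be a point. Use the subscripts $1$ and $2$ for the corresponding components of $G$, $\fa$, $\beta$ and so on. By \eqref{deriv}, the derivative of $\beta_1(x,\cdot)$ along $G_2$ vanishes almost everywhere. So $\beta_1(x,\cdot)$ is a function on $G_1$, and likewise $\beta_2(x,\cdot)$ is a function on $G_2$. The next two lemmas establish the following statement.
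\begin{equation}\label{standard}
\text{For each $x\in X$ there is $y\in X_1^*$ such that $\beta_1(x,\cdot)-B_1(y,\cdot)$ is constant.}
\end{equation}

\begin{Lemma}
Statement \eqref{standard} holds if $X_1^*$ has rank one.
\end{Lemma}

\begin{proof}
Identify $\fa_1$ with $\R$ so that $\fa_1^+=[0,\infty)$ and $N(1)=1$. For $a_i\in\fa_i^+$, the map $T_{\xi,a_i}$ depends only on the component $\xi_i$ of $\xi$. So by Proposition~\ref{beta}(2), $T_{\xi,a_1}$ preserves the function $\beta_2(x,\cdot)$, and $T_{\xi,a_2}$ preserves $\beta_1(x,\cdot)$. Any two points are related by $x'=T_{\xi,a_1}T_{\xi,a_2}x$, and these maps commute. Thus $\beta_2(x',\cdot)=\beta_2(x,\cdot)$ if and only if $a_2=0$.

Let $Y$ be a fiber of $x\mapsto\beta_2(x,\cdot)$. By the above, $Y$ is closed and convex, and it has the same image $\mathcal Y$ as $X$ under $x\mapsto\beta_1(x,\cdot)$. By Proposition~\ref{beta}(2), the map $Y\to\mathcal Y$ is an isometry for the supremum distance. So $\mathcal Y$ is a closed subset of the space of continuous functions on $G_1$ which transform under $P_1$ as in Proposition~\ref{beta}(1). The group $G_1$ acts on this space continuously and isometrically, by left translation. Since $\mathcal Y$ is $\Gamma$-invariant, it is $G_1$-invariant by density.

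By \eqref{ball}, a $K_1$-orbit in $\mathcal Y\cong Y$ has a unique circumcenter. This is a fixed point of $K_1$. Since $G_1=K_1P_1$, it has the form $B_1(o_1,\cdot)+k$ with $k$ constant. Its orbit $\{B_1(y,\cdot)+k\}$ is a rescaled copy of $X_1^*$. For each $g_1\in G_1$, this orbit contains a unit speed ray from the fixed point along which $\beta_1(\cdot,g_1)$ grows at unit rate. By Proposition~\ref{beta}(1), the ray ends at $g_1P_1$. By Lemma~\ref{rays}, these rays cover $Y$. So the orbit is all of $\mathcal Y$.
\end{proof}

\begin{Lemma}
Statement \eqref{standard} holds if $X_1^*$ has rank at least two.
\end{Lemma}

\begin{proof}
Fix $x$. Call two simplices of the Tits building of $X_1^*$ \emph{partners} if some line through $x$ joins interior points of them. By Proposition~\ref{flats}, this means that they are opposite in the boundary of a flat through $x$. Every simplex has a partner, and the relation is closed. Proposition~\ref{flats} also gives an extension property: if $\tau$ and $\tau'$ are partners, then every simplex containing $\tau$ has a partner containing $\tau'$.

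Call a simplex \emph{branched} if it has more than one partner. This happens exactly when one of its vertices is branched. By \eqref{ae}, the branched chambers form a null set. We shall show that there are none.

Let $s$ and $t$ be adjacent nodes of the Dynkin diagram. Let $\tau$ be a panel which lacks a vertex of type $s$ and whose vertex of type $t$ is branched. \emph{We claim that the vertex of type $s$ is branched for a nonempty open set of chambers containing $\tau$.} Choose partners $\tau'$ and $\tau''$ of $\tau$ which differ at the vertex of type $\iota t$.

At most one vertex completes both $\tau'$ and $\tau''$ to chambers. For suppose that $z_1\ne z_2$ do. In a suitable apartment they are exchanged by the reflection in the wall of $\tau'$. The formula for a simple reflection shows that they are not antipodal, and that their midpoint is interior to the face of $\tau'$ whose types are the neighbors of $\iota s$. The same holds for $\tau''$. So $\tau'$ and $\tau''$ share their vertex of type $\iota t$, a contradiction.

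Now let $\zeta\supset\tau$ be a chamber whose vertex of type $s$ is not branched. By the extension property, the partner of that vertex completes both $\tau'$ and $\tau''$. So all such $\zeta$ are partners of one chamber $\zeta'\supset\tau'$. The partners of $\zeta'$ form a closed set. This set misses the chamber at $\tau$ nearest to $\zeta'$, which is not opposite to $\zeta'$. The claim follows.

Suppose that some vertex, of type $t$ say, is branched, and choose a neighbor $s$ of $t$. Let $\mathcal B$ be the Borel set of chambers whose vertices of types $s$ and $t$ are both branched. By the claim, $\mathcal B$ is nonempty. By the claim for $(s,t)$ and for $(t,s)$, each panel of a chamber in $\mathcal B$ lies in a nonempty open set of chambers, within its residue, which belong to $\mathcal B$. Consider the minimal galleries starting at a chamber of $\mathcal B$ whose type is a fixed reduced word for the longest element. By Fubini's theorem, those which remain in $\mathcal B$ have positive measure. The endpoint map is a diffeomorphism from the space of these minimal galleries onto the open Bruhat cell. So $\mathcal B$ has positive measure, a contradiction.

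Passing to the partner is therefore an involutive automorphism of the building, continuous on chambers. By the theorem of Tits \cite{T}, in the form of \cite[\S16]{M}, such an automorphism of the building of an irreducible symmetric space of rank at least two is induced by an isometry. This isometry is an involution, so it fixes a point $y$. It sends each simplex to an opposite one, so it fixes no nonzero tangent vector at $y$. Hence it is the geodesic symmetry at $y$. It follows that $y\in g_1A_1o_1$ for all $g\in\cG_x$. By \eqref{deriv}, the locally Lipschitz function $\beta_1(x,\cdot)-B_1(y,\cdot)$ has derivative zero almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem B]
Applying \eqref{standard} to every factor, we get maps $\pi\colon X\to X^*$ and $k\colon X\to\fa$ with
\[
\beta(x,g)=B(\pi x,g)+k(x).
\]
The function $B(y,\cdot)$, taken modulo constants, determines $y$. So $\pi$ is equivariant. Since $\beta(x,\cdot)$ is now smooth, \eqref{deriv} holds at every $g\in\cG_x$. Comparing it with the same formula for $B(\pi x,\cdot)$ gives $\pi x\in gAo$.

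Let $\sigma$ be a flat of $X$ with frame $g$. We can thus write $\pi\sigma(a)=ge^{h(a)}o$. Let $w\in W$. We have $B(\pi\sigma(a),gw)=w^{-1}h(a)$. Since $w\fa^+$ generates $\fa$, Proposition~\ref{beta}(2) gives $\beta(\sigma(a),gw)=\beta(\sigma(0),gw)+w^{-1}a$. Hence
\[
k(\sigma(a))-k(\sigma(0))=w^{-1}\big(a-h(a)+h(0)\big)\qquad\text{for all }w\in W.
\]
As $W$ fixes no nonzero vector, $h(a)=h(0)+a$. So $\pi$ maps $\sigma(\fa)$ isometrically onto $(gAo,d_N)$. Any two points of $X$ lie in a flat, so $\pi$ is an isometric embedding. The frames in $\cG_x$ account for all chambers, so the image contains every flat through $\pi x$, and $\pi$ is onto. Finally, $N$ is strictly convex by \eqref{ball}.
\end{proof}

\begin{Remark}
Geodesic completeness cannot be replaced in Theorem B by minimality of the action. Monod and Py \cite{MP} construct minimal, cocompact, proper CAT($-1$) spaces for $\operatorname{Isom}(\mathbb H^n)$ which are not homothetic to $\mathbb H^n$. An irreducible uniform lattice on $\mathbb H^2\times\mathbb H^2$ acts geometrically on a product of two of them. Theorem C does apply to these spaces.
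\end{Remark}

\end{document}
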